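# On the Covariant Quantization of Second-Ilk Superparticles and Superstrings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The BRST charge of the second-ilk superparticle contains an infinite tower of ghosts for kappa symmetry, and its cohomology has been identified with the light-cone spectrum. We prove that this identification fails in every Lorentz covariant realization in $D\ge5$ dimensions. In ten dimensions the cohomology at a null momentum, if non-zero, has at least 256 states, and this bound is sharp. We then quantize the model without the tower. The master action is linear in antifields, the gauge-fixed action is free, and the BRST charge has two terms. This charge is defined in exactly one irreducible representation of the matter variables, where its cohomology is precisely the light-cone spectrum. This holds for any number of supersymmetries, with or without central charges. The master action, the free action and the classical BRST charge extend to the Green–Schwarz superstring.

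## 1. Introduction.

The fermionic constraints of the superparticle [1] and of the Green–Schwarz string [2] are half first class and half second class, and the halves cannot be separated covariantly. One remedy is to pass the second-class half along an infinite chain of auxiliary spinors, so that only first-class constraints remain. The second-ilk superparticle of Miković et al. [3] is the simplest such model. Vázquez-Bello [4] completed its quantization by the Batalin–Vilkovisky (BV) method [5], finding a master action quadratic in antifields, a free gauge-fixed action, and a BRST charge with infinitely many ghosts-for-ghosts. Both papers identify the cohomology with the ten-dimensional super Yang–Mills multiplet.

Related models have a larger, doubly infinite set of ghosts [6]. Chains of spinors have also been applied to the string. The formulation of [7] keeps infinitely reducible constraints, and that of [8] has a pyramid of ghosts and a constraint algebra which closes after regularization. Other approaches make the kappa constraints irreducible with auxiliary variables [9], or use pure spinors [10]. The classical BV cohomology of the original superparticle is studied in [11]. In the models for which a full analysis is reported in [12], higher ghost numbers contribute only copies of the physical states or a state at zero momentum.

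With infinitely many variables, the cohomology of a BRST charge depends on the space on which it acts. Our purpose is to settle this question for the second-ilk model. There are three results.

* **(A)** For $D\geq5$, the charge of [3,4] cannot have the light-cone multiplet, or any number of copies of it, as its cohomology in a Lorentz covariant realization. No choice of wave functions or of summation rule avoids this.
* **(B)** Without the kappa tower, the model has a BV quantization with no ghosts-for-ghosts whose cohomology, over all ghost numbers, is the light-cone spectrum. This holds for all $D\ge4$ and includes the type II, eleven-dimensional and massive BPS superparticles.
* **(C)** The Green–Schwarz string has a formulation of the same kind. Its fermionic constraints are abelian, irreducible and at most cubic in free fields, and no regularization is needed. This result is classical.

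Several ingredients are borrowed. Infinite conversion chains were also used for chiral bosons [13]. One link of our string chain is a Hamiltonian version of the doubling of spinors in [14], and the exponential which generates it resembles one in [8]. The proof of (A) uses a matrix factorization in the sense of [15]. The unpaired fermion at the end of the chain in Section 5 is analogous to that of [16].

Section 2 gives the classical actions and proves their equivalence to the original ones. Section 3 proves (A). Section 4 solves the master equation, and Section 5 derives the quantum action, the BRST charge and its cohomology.

## 2. Classical Actions and Gauge Symmetries.

We work in $D\ge4$ dimensions. A spinor $\theta^\alpha$ has $2r$ components, including any internal index, so that $r=8$ for $N=1$, $D=10$. We write $\hat p=p_\mu\Gamma^\mu$ for the symmetric matrices $\hat p_{\alpha\beta}$ and $\hat p^{\alpha\beta}$, whose product is $p^2$. Factors of $i$ are absorbed, and the same brackets denote graded Poisson brackets and graded commutators.

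Take anticommuting pairs $(\theta_n,\pi_n)$, $n\ge0$, with $\{\pi_{n\alpha},\theta_l^\beta\}=\delta_{nl}\delta_\alpha^\beta$, and define

$$d_n=\pi_n+\hat p\theta_n,\qquad q_n=\pi_n-\hat p\theta_n,\qquad \chi_n=q_n-d_{n+1}. \tag{2.1}$$

At each site $\{d,d\}=2\hat p=-\{q,q\}$ and $\{d,q\}=0$. The $\chi_n$ therefore anticommute with each other and with the supersymmetry generator $d_0$. The original superparticle has only the site $n=0$, with constraints $p^2$ and $q_0$. After relabelling and rescaling the fields, the second-ilk action is $S_0-\int d\tau\,\psi\hat pd_0$, where

$$S_0=\int d\tau\Big[p\dot x+\sum_n\dot\theta_n\pi_n-gp^2-\sum_n\lambda_n\chi_n\Big]. \tag{2.2}$$

We take classical configurations in which $\theta_n$ and $\pi_n$ vanish for large $n$, and leave the multipliers $\lambda_n$ unrestricted. All sums in (2.2) are then finite. From (2.1),

$$\sum_{n=0}^{N}\chi_n=d_0-2\hat p\,\eta_N-d_{N+1},\qquad \eta_N=\theta_0+\dots+\theta_N. \tag{2.3}$$

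For large $N$ this gives $\hat pd_0=\sum_n\hat p\chi_n+2p^2\eta_N$. The kappa constraint $\hat pd_0$ thus follows from the others, and the $\psi$ term can be absorbed into $\lambda_n$ and $g$. We shall quantize $S_0$.

Its gauge transformations, with $\epsilon_{-1}=0$, are

$$\begin{aligned}
&\delta\theta_n=\epsilon_n-\epsilon_{n-1},\qquad \delta\pi_n=-\hat p(\epsilon_n+\epsilon_{n-1}),\qquad \delta\lambda_n=\dot\epsilon_n,\\
&\delta x^\mu=2\xi p^\mu-\sum_n\epsilon_n\Gamma^\mu(\theta_n+\theta_{n+1}),\qquad \delta g=\dot\xi .
\end{aligned}\tag{2.4}$$

The constraints are invariant. The kinetic terms vary into $\dot\xi p^2+\sum\dot\epsilon_n\chi_n$ up to a total derivative, and this is cancelled by $\delta g$ and $\delta\lambda_n$. On shell, kappa symmetry is the case $\epsilon_n=\hat p\kappa$ for all $n$.

Only the symmetry of $\hat p$ has been used in (2.2) and (2.4). To include a mass and central charges, we replace $p^2$ by $p^2+m^2$ and $\hat p$ by the matrix $M(p)$ of the supersymmetry algebra, which is $\hat p$ plus a constant Lorentz invariant symmetric matrix.

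We now derive the chain in a way that also applies to the string. In Hamiltonian form the closed Green–Schwarz string has canonical fields $(x,p,\theta_0,\pi_0)(\sigma)$ and the following constraints [17] (see also Section 4 of [8]).

* The Virasoro generators $\mathcal H_\pm$ of these fields, regarded as free fields. Each chiral pair $(\theta_0,\pi_0)$ has weights $(0,1)$.
* For each chiral spinor, a constraint $q_0$ equal to $\pi_0$ plus terms of the form $(p\pm x')_\mu\Gamma^\mu\theta_0$ and $(\theta_0\Gamma_\mu\theta_0')\Gamma^\mu\theta_0$. It has weight one for its own chirality and commutes with the other Virasoro generator.

Add copies $(\theta_n,\pi_n)$, $n\geq1$, of the spinor fields, and include their free contributions in $\mathcal H_\pm$. Define

$$F_n=\oint d\sigma\,\theta_nq_0,\qquad A_n=\exp\,[F_n,\,\cdot\,],\qquad A_{(N)}=A_1A_2\cdots A_N . \tag{2.5}$$

Assign degree 1 to $\theta$, degree 2 to $x$ and $p$, and degree 3 to $\pi$. Then $F_n$ has degree 4 and a bracket lowers the degree by 4, so $[F_n,\cdot\,]$ preserves the degree. It also raises the number of $\theta_n$'s minus the number of $\pi_n$'s by one. The exponential therefore terminates on any polynomial, and $A_n$ is a local polynomial canonical transformation. It fixes $\mathcal H_\pm$, because $\theta_nq_0$ has weight one. It also fixes the super-Poincaré charges. We set

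$$\phi_0=0,\qquad \phi_n=A_{(n)}(\pi_n),\qquad \chi_n=\phi_n-\phi_{n+1}. \tag{2.6}$$

Since $A_l$ fixes $\pi_n$ for $l>n\geq1$, we have $\phi_n=A_{(N)}(\pi_n)$ for every $N\ge n$. Any finite set of the $\phi_n$, $n\ge1$, is thus the image of a set of momenta under a single canonical transformation. It follows that the $\chi_n$ are independent, have vanishing brackets with each other, and have weight one. They have degree 3, so they are at most cubic. The string action is (2.2) with an integral over $\sigma$, with $g^+\mathcal H_++g^-\mathcal H_-$ in place of $gp^2$, and with the constraints (2.6).

For the particle, $A_n(\pi_n)=d_n-q_0$ and $A_l(q_0)=q_0-2\hat p\theta_l$. Hence $\phi_n=d_n-q_0+2\hat p(\theta_1+\dots+\theta_{n-1})$, and (2.6) reproduces (2.1).

We can now prove the classical equivalence for the particle and the string together, writing $\mathcal H$ for the bosonic constraints. Let $\mathcal P_N$ be the part of phase space where $\theta_n=\pi_n=0$ for $n>N$, and let $\mathcal C_N$ be its intersection with the constraint surface. For $n>N$,

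$$A_{N+1}\cdots A_n(\pi_n)=\pi_n-q_0+(\text{terms containing some }\theta_l,\ l>N).$$

On $\mathcal P_N$ we therefore have $\phi_n=-A_{(N)}(q_0)$ for all $n>N$. In particular $\chi_n$ vanishes there for $n>N$, so the action is again a finite sum. The equations of $\mathcal C_N$ are

$$A_{(N)}(\pi_n)=0\quad(1\le n\le N),\qquad A_{(N)}(q_0)=0,\qquad A_{(N)}(\mathcal H)=0. \tag{2.7}$$

Use the images of the original variables under $A_{(N)}$ as canonical coordinates. Then $\mathcal C_N$ is the product of the original constraint surface $\mathcal C_0$ with the space of $\theta_1,\dots,\theta_N$. The latter variables are shifted by the $\phi_n$, and the symplectic form on $\mathcal C_N$ is pulled back from $\mathcal C_0$. The projections to $\mathcal C_0$ for different $N$ agree, since $A_{N+1}$ changes the original variables only by terms containing $\theta_{N+1}$. Dividing by the null directions gives the reduced phase space of the original particle or string, with the same super-Poincaré charges.

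## 3. The Ghost Tower of the Second-Ilk Superparticle.

In [3,4] the constraint $\hat pd_0$ is treated as independent of the $\chi_n$. It then needs ghosts $\kappa_k$, $k\ge1$, of alternating chirality and statistics, with $\kappa_1$ commuting. Write $w_k=\partial/\partial\kappa_k$ and $w_0=d_0$. Let $\rho_n$ be commuting ghosts for the $\chi_n$, and let $\{b,c\}=1$. Up to rescalings, the charge (5.10) of [4] is

$$Q_{II}=cp^2+\sum_n\rho_n\chi_n+T-bf, \tag{3.1}$$

$$T=\sum_{k\ge0}(\hat p\kappa_{k+1})w_k,\qquad f=\kappa_1\hat p\kappa_1+\sum_{k\ge0}\kappa_{k+2}w_k .$$

Its nilpotency follows from $T^2=p^2f$. At a null momentum $p\neq0$, the graded commutator $s$ with this charge gives

$$sb=0,\qquad sd_0=-2b\hat p\kappa_2,\qquad s\kappa_k=\hat p\kappa_{k+1}-b\kappa_{k+2},\qquad sw_1=-\hat p(d_0-2b\kappa_1). \tag{3.2}$$

Only finitely many terms of (3.1) contribute to each of these, so they do not depend on how the infinite sums are defined.

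By a *covariant realization* we mean a complex super vector space $V$, with an odd operator $Q$ of square zero, such that:

1. the operators $b,d_0,\kappa_k,w_1$ act on $V$ with their canonical brackets, and their graded commutators with $Q$ are (3.2);
2. the Lie algebra of the little group of $p$, spanned by rotations $J_{ij}$ and commuting null rotations $K_i$, acts on $V$, commutes with $Q$ and $b$, and transforms $d_0,\kappa_k,w_1$ as spinors.

Nothing is assumed about the remaining variables or about convergence. The subspace $b=0$ of a covariant realization is again a covariant realization. What follows thus applies both to the full cohomology and to the relative cohomology, in which the doubling due to $c$ is removed. Let $\Delta$ denote the light-cone multiplet, of dimension $2^{r/2}$.

**Theorem A.** *In any covariant realization the cohomology has the form $\Delta\otimes W$, where $W$ is a representation of $so(D-2)$.*

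*(i) If $D\ge4$ and $W$ is finite-dimensional, then $W$ has equally many even and odd states.*

*(ii) If $D\ge5$ and $W\ne0$, then $so(D-2)$ acts non-trivially on $W$.*

*In particular, for $N=1$, $D=10$, a non-zero cohomology has at least 256 states.*

The proof deforms $Q$ into an operator whose square is a non-zero scalar, and transfers that operator to $W$.

We first choose a light-cone basis, $\alpha=(a,\dot a)$, in which $\hat p_{\alpha\beta}=\mathrm{diag}(1,0)$ and $\hat p^{\alpha\beta}=\mathrm{diag}(0,1)$. The only non-zero commutators of $K_i$ with spinors carrying a lower or an upper index are

$$[K_i,\psi_a]=\gamma^i_{a\dot a}\psi_{\dot a},\qquad [K_i,\varphi^{\dot a}]=-\gamma^i_{a\dot a}\varphi^a .$$

Here $\gamma^{iT}\gamma^j=\delta^{ij}+\gamma^{ij}$, where $\gamma^{ij}$ is antisymmetric both in $ij$ and as a matrix, and is invertible for $i\ne j$. In particular $r$ is even. We normalize $J_{ij}$ to act on dotted spinors by $\gamma^{ij}$. Define

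$$\begin{aligned}
&R_a=d_{0a}-2b\kappa_{1a},\qquad Z_{\dot a}=d_{0\dot a}-2b\kappa_{1\dot a},\\
&\ell_{\dot a}=\kappa_{1\dot a}-b\kappa_2^{\dot a},\qquad u_{\dot a}=w_1^{\dot a},\qquad \nu_a=b\kappa_{1a}.
\end{aligned}\tag{3.3}$$

The operators $R,Z,\nu$ are odd, and $\ell,u$ are even. From (3.2) and $b^2=0$,

$$sR=sZ=s\ell=0,\qquad su=-Z,\qquad s\nu_a=-b\kappa_2^a . \tag{3.4}$$

Also $\{R_a,R_b\}=2\delta_{ab}$ and $[u_{\dot a},\ell_{\dot b}]=\delta_{\dot a\dot b}$. The operators $Z,\ell,\nu,b$ supercommute with each other, and these and $u$ supercommute with $R$.

The $R_a$ are the light-cone supercharges, and they generate the full matrix algebra on $\Delta$. Hence $V=\Delta\otimes U$, and every operator which supercommutes with $R$ acts on $U$. This includes $Q$, so the cohomology is $\Delta\otimes W$ with $W=H(U,Q)$.

Subtracting from $J_{ij}$ the bilinear in $R$ which rotates $\Delta$ leaves generators $j_{ij}$ of $so(D-2)$ on $U$. The corresponding operators for the null rotations are

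$$k_i=K_i+\tfrac12R\gamma^iZ .$$

They commute with $Q$, $R$ and $Z$. We therefore have $0=[K_i,K_j]=[k_i,k_j]+\frac14[R\gamma^iZ,R\gamma^jZ]$, and the last commutator equals $-2Z\gamma^{ij}Z$. Together with the action of $K_i$ on (3.3), this gives

$$[k_i,k_j]=\tfrac12Z\gamma^{ij}Z,\qquad [k_i,\ell]=-\gamma^{iT}s\nu,\qquad [k_i,\nu]=\gamma^i\,b\ell . \tag{3.5}$$

Now introduce anticommuting parameters $t^i$ and $\zeta_{\dot a}$. Let $\Lambda$ be the Grassmann algebra they generate, with terms cubic in $t$ set to zero. Put $\Omega=t^it^j\gamma^{ij}$, and define an odd operator on $U\otimes\Lambda$ by

$$\mathcal D=Q+\zeta\ell+t^ik_i+t^i\zeta\gamma^{iT}\nu+\tfrac14u\Omega(Z-\zeta)-b\,t^it^jj_{ij}. \tag{3.6}$$

We claim that

$$\mathcal D^2=\omega,\qquad \omega=\tfrac14\zeta\Omega\zeta\neq0 . \tag{3.7}$$

The terms of orders $1,\zeta,\zeta^2,t$ and $t\zeta^2$ vanish at once from the relations above. At order $t\zeta$ we get $t^i\zeta([k_i,\ell]+\gamma^{iT}s\nu)=0$. At order $t^2$, the square $(t^ik_i)^2=\frac14Z\Omega Z$ cancels $\{Q,\frac14u\Omega Z\}$. At order $t^2\zeta$ there are four contributions:

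$$\begin{aligned}
\{Q,-\tfrac14u\Omega\zeta\}&=\tfrac14Z\Omega\zeta, &\qquad \{\zeta\ell,\tfrac14u\Omega Z\}&=-\tfrac14\zeta\Omega Z,\\
\{t^ik_i,\,t^j\zeta\gamma^{jT}\nu\}&=-\zeta\Omega\,b\ell, &\qquad \{\zeta\ell,-b\,t^it^jj_{ij}\}&=\zeta\Omega\,b\ell .
\end{aligned}$$

They cancel in pairs, since $Z\Omega\zeta=\zeta\Omega Z$. At order $t^2\zeta^2$, the square of the $\nu$ term vanishes because $b^2=0$. What is left is $\{\zeta\ell,-\frac14u\Omega\zeta\}=\omega$, which proves (3.7).

To pass to the cohomology, split $U=W\oplus QC\oplus C$, where $C$ is a graded complement to $\ker Q$. The submodule

$$I=C\otimes\Lambda+\mathcal D(C\otimes\Lambda)$$

is preserved by $\mathcal D$, because $\mathcal D^2$ is a scalar. The map $(v,y,y')\mapsto v+y+\mathcal Dy'$ from $(W\oplus C\oplus C)\otimes\Lambda$ to $U\otimes\Lambda$ is invertible at $t=\zeta=0$. It is therefore invertible, as the parameters are nilpotent. Thus $(U\otimes\Lambda)/I\cong W\otimes\Lambda$, and $\mathcal D$ induces an odd $\Lambda$-linear operator $X$ on this quotient with

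$$X=X_1+X_2+\cdots,\qquad X^2=\omega . \tag{3.8}$$

The subscript is the total degree in $t$ and $\zeta$.

If $W$ is finite-dimensional, the supertrace of the square of the odd matrix $X$ vanishes. Hence $\omega\,(\dim W_{\rm even}-\dim W_{\rm odd})=0$, which proves (i).

For (ii), suppose that $W\neq0$ and that the $j_{ij}$ act trivially on it. Expand $\mathcal D=Q+\mathcal D_1+\mathcal D_2+\mathcal D_3$ by degree. Each term is invariant under simultaneous rotations of $U$ and the parameters. The operator $X_1$ is the map induced by $\mathcal D_1$ on cohomology, so it is rotation invariant. There is no invariant linear in $t$ or $\zeta$, and so $X_1=0$.

For a closed $v\in U$ we can then solve $Qv_1=-\mathcal D_1v$ with $v_1$ of degree one. Evaluating $\mathcal D(v+v_1)$ modulo $I$ gives

$$X_2[v]=[\mathcal D_2v+\mathcal D_1v_1].$$

This class is unchanged if a closed vector is added to $v_1$, because $X_1=0$. It is also unchanged under $v\to v+Qy$, $v_1\to v_1+\mathcal D_1y$, because $\mathcal D_1^2+\{Q,\mathcal D_2\}=0$. So $X_2$ does not depend on the splitting of $U$, and it too is rotation invariant.

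For $D\ge5$ there is no invariant of the form $tt$, since these products span the adjoint representation of a semisimple algebra. There is none of the form $t\zeta$, since these products have half-integer weights. Hence $X_2$ is independent of $t$. The degree-four part of (3.8) reads $X_2^2=\omega$, which is a contradiction. This proves (ii).

Finally, a non-trivial finite-dimensional representation of $so(8)$ has dimension at least 8. By (i) and (ii), a finite-dimensional $W\neq0$ then has at least 8 states of each statistics. The cohomology therefore has at least $16\times16$ states, which completes the proof.

Any number of copies of the light-cone multiplet, placed at any ghost numbers, would make $W$ a trivial representation. Result (A) follows. The argument uses the single tower in (3.1), and makes no statement about the models of [6,8,10].

## 4. BV Quantization without Ghosts-for-Ghosts.

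We return to $S_0$. Its constraints form a Lie superalgebra with field-independent structure constants, and no finite set of them is dependent. We introduce one ghost for each, namely $c$ and $\rho_n$, together with antighosts $b,\beta_n$ and auxiliary fields $B,B_n$. As with $\theta_n$ and $\pi_n$, the ghosts, antighosts, auxiliary fields and antifields are taken to vanish for large $n$.

Let $s$ now denote the new BRST variation, acting from the left, and consider

$$S=S_0+\int\sum_A(s\Phi^A)\Phi_A^\star. \tag{4.1}$$

For an action of this form,

$$\int\sum_A\frac{\delta_rS}{\delta\Phi_A^\star}\frac{\delta_lS}{\delta\Phi^A}=sS_0+\int\sum_A(s^2\Phi^A)\Phi_A^\star .$$

The master equation therefore holds if $sS_0=0$ and $s^2=0$ off shell.

For the particle we replace $(\xi,\epsilon_n)$ in (2.4) by $(c,\rho_n)$, and set $sb=B$, $s\beta_n=B_n$. The fields $p,c,\rho_n,B,B_n$ are invariant. This gives

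$$\begin{aligned}
S=S_0+\int d\tau\Big\{&\Big[2cp^\mu-\sum_n\rho_n\Gamma^\mu(\theta_n+\theta_{n+1})\Big]x_\mu^\star+\dot c\,g^\star+Bb^\star\\
&+\sum_n\Big[(\rho_n-\rho_{n-1})\theta_n^\star-\big(\hat p\rho_n+\hat p\rho_{n-1}\big)\pi_n^\star+\dot\rho_n\lambda_n^\star+B_n\beta_n^\star\Big]\Big\},
\end{aligned}\tag{4.2}$$

with $\rho_{-1}=0$. The invariance of $S_0$ was checked in Section 2. The only non-trivial test of nilpotency is

$$s^2x^\mu=-\sum_n\rho_n\Gamma^\mu(\rho_{n+1}-\rho_{n-1})=0,$$

which holds because the $\rho_n$ commute and $\Gamma^\mu$ is symmetric. No variation $s\Phi^A$ depends on $\Phi^A$ itself, so the BV Laplacian of (4.2) also vanishes term by term.

For the string, Section 2 shows that the constraint algebra is the semidirect product of two Virasoro algebras with an abelian algebra of weight-one currents. The variation of the phase-space fields is generated by $\oint(c^+\mathcal H_++c^-\mathcal H_-+\sum\rho_n\chi_n)$. For the chirality in which $\mathcal H$ generates $+\partial_\sigma$, the remaining variations are

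$$sc=cc',\qquad s\rho_n=c\rho_n',\qquad sg=\dot c+cg'-gc',\qquad s\lambda_n=\dot\rho_n+c\lambda_n'-g\rho_n', \tag{4.3}$$

together with $sb=B$ and $s\beta_n=B_n$. For the other chirality $\partial_\sigma$ changes sign.

These are the standard transformations of a Hamiltonian action whose constraints form a Lie superalgebra [18]. They leave $S_0$ invariant, and they are nilpotent off shell by the Jacobi identity. Thus (4.1) is also the master action of the string. In neither case do the terms quadratic in antifields found in [4] occur.

## 5. Quantum Action, BRST Charge and Spectrum.

We impose the gauge conditions on the multipliers, as in [4], using

$$\Psi=\int\Big[b(g-1)+\sum_n\beta_n\lambda_n\Big].$$

As usual this is a local gauge choice, which leaves moduli aside. The gauge-fixed action is $S_0+s\Psi$. All terms proportional to $g-1$ or $\lambda_n$ can be absorbed into shifts of $B$ and $B_n$. For the particle the result is

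$$S_Q=\int d\tau\Big[p\dot x-p^2-b\dot c+\sum_n(\dot\theta_n\pi_n+\beta_n\dot\rho_n)+B(g-1)+\sum_nB_n\lambda_n\Big]. \tag{5.1}$$

The same shifts work for the string, after an integration by parts in $\sigma$. There $p^2$ is replaced by the quadratic expression $\mathcal H_++\mathcal H_-$, and $\partial_\tau$ in the ghost terms by $\partial_\tau\mp\partial_\sigma$. The action is again free. The BRST charge of the string is the sum over chiralities of

$$\oint d\sigma\Big[c\big(\mathcal H+\mathcal H^{\beta\rho}+\tfrac12\mathcal H^{bc}\big)+\sum_n\rho_n\chi_n\Big],$$

where $\mathcal H^{\beta\rho}$ and $\mathcal H^{bc}$ are the Virasoro generators of the ghosts. Its Poisson bracket with itself vanishes by the Jacobi identity. This completes (C).

For the particle, now allowing a mass and central charges, the charge is

$$Q=c(p^2+m^2)+\sum_n\rho_n\chi_n . \tag{5.2}$$

Fix $p\neq0$, and let $\mathcal F$ be any graded representation of the canonical anticommutators of the $\theta_n,\pi_n$. We take the states to be polynomials in $c$ and the $\rho_n$ with coefficients in $\mathcal F$. The charge (5.2) acts on these states exactly when each vector of $\mathcal F$ is annihilated by all but finitely many $\chi_n$. We call such a representation *admissible*.

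Let $\Delta$ be the irreducible graded representation of the supersymmetry algebra $\{e,e\}=2M(p)$. On the mass shell this is the light-cone multiplet, or the corresponding massive or BPS multiplet.

**Theorem B.** *At each $p\ne0$ there is exactly one irreducible admissible representation, up to an overall reversal of statistics. It is covariant under the little group. In this representation the cohomology of (5.2) vanishes off the mass shell, and on the mass shell it is $\Delta\oplus c\Delta$. The relative cohomology is $\Delta$ at ghost number zero and vanishes at all other ghost numbers.*

We begin by classifying the admissible representations. The partial sums $\eta_n$ of (2.3) satisfy

$$\{\chi_n,\eta_l\}=\delta_{nl},\qquad\{\eta_n,\eta_l\}=0,\qquad\{d_0,\eta_l\}=1 .$$

On an admissible representation the operator

$$e=d_0-\sum_n\chi_n \tag{5.3}$$

is well defined. It anticommutes with every $\chi_n$ and $\eta_n$, and $\{e,e\}=2M$.

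Let $E$ be the subspace annihilated by all the $\chi_n$. The $\chi_n,\eta_n$ with $n\le N$ generate a full matrix algebra. Any vector is therefore uniquely a polynomial in $\eta_0,\dots,\eta_N$ with coefficients annihilated by $\chi_0,\dots,\chi_N$. For $N$ large enough, admissibility places these coefficients in $E$. Hence

$$\mathcal F=\mathbb C[\eta_0,\eta_1,\dots]\otimes E,\qquad \chi_n=\partial/\partial\eta_n ,$$

and $E$ is a representation of the $e$'s. Using (2.3), and setting $\eta_{-1}=0$, we recover the original variables as

$$\theta_n=\eta_n-\eta_{n-1},\qquad \pi_n=e+\sum_{l\ge n}\frac{\partial}{\partial\eta_l}-M(\eta_n+\eta_{n-1}). \tag{5.4}$$

Conversely, (5.4) defines an admissible representation for any representation $E$ of the $e$'s. It gives $\{\pi_n,\theta_l\}=\delta_{nl}$ and $\chi_n=\partial/\partial\eta_n$ directly. The bracket of $\sum_{k\ge n}\partial/\partial\eta_k$ with $\eta_l+\eta_{l-1}$ is $0$, $1$ or $2$ according as $l<n$, $l=n$ or $l>n$. The cross terms in $\{\pi_n,\pi_l\}$ therefore always add up to $-2M$, and cancel $\{e,e\}$.

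Subrepresentations of $\mathcal F$ are admissible, so they correspond to subrepresentations of $E$. Thus $\mathcal F$ is irreducible exactly when $E$ is. The components of $e$ along $\ker M$ generate a nilpotent ideal, so they vanish on an irreducible $E$. The remaining components generate a non-degenerate Clifford algebra, whose irreducible graded representation is unique up to reversal of statistics. Hence $E=\Delta$.

The little group preserves $M$, so it acts orthogonally on the spinors modulo $\ker M$. Its Lie algebra is therefore represented on $\Delta$ by bilinears in $e$. Let it act on the $\eta_n$ and $\rho_n$ as on spinors. Then (5.4) shows that all the $\theta_n$ and $\pi_n$ transform as spinors, and $Q$ is invariant.

Every state lies in a finite-dimensional invariant subspace, so this action exponentiates. For massless particles in $D=4$ one first adds the usual constant to the helicity; in the other on-shell cases the little group in $Spin(D-1,1)$ is simply connected. Wigner's induction then gives a representation of the super-Poincaré group over the mass shell, with supersymmetry generated by $d_0$.

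It remains to compute the cohomology. Off shell, $\{Q,b\}=p^2+m^2\ne0$, so there is none. On shell $Q=\sum\rho_n\,\partial/\partial\eta_n$, and

$$\Big\{Q,\sum_n\eta_n\frac{\partial}{\partial\rho_n}\Big\}=\sum_n\Big(\eta_n\frac{\partial}{\partial\eta_n}+\rho_n\frac{\partial}{\partial\rho_n}\Big).$$

The right side counts the degree in $\eta$ and $\rho$, so every closed state of positive degree is exact. The states of degree zero form $E\oplus cE$, and $d_0$ acts on them as $e$. Taking $E=\Delta$ proves the theorem.

For $N=1$, $D=10$ the spectrum is the $8+8$ states of super Yang–Mills theory. For the type II and eleven-dimensional superparticles it is the $128+128$ states of supergravity.

The same representations show what the charge (3.1) actually gives. At a null momentum and with $b=0$, substitute $d_0=e+\sum\chi_n$ and $\rho_n'=\rho_n+\hat p\kappa_1$. Since $\hat p\hat p=0$, the shift does not alter the tower terms, and

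$$Q_{II}=\sum_n\rho_n'\frac{\partial}{\partial\eta_n}+\kappa_{1\dot a}e_{\dot a}+\sum_{k\ge1}(\hat p\kappa_{k+1})w_k . \tag{5.5}$$

The last sum pairs the undotted components of $(\kappa_1,\kappa_2),(\kappa_3,\kappa_4),\dots$ and the dotted components of $(\kappa_2,\kappa_3),(\kappa_4,\kappa_5),\dots$. These pairs and the pairs $(\eta_n,\rho'_n)$ drop out by the counting argument just used. The relative cohomology is thus that of $\kappa_{1\dot a}e_{\dot a}$ on polynomials in $\kappa_{1\dot a}$ with coefficients in $E$. Three choices are instructive in ten dimensions.

* For the irreducible choice $E=\Delta$ we have $e_{\dot a}=0$. The Yang–Mills multiplet appears at ghost number zero, but it is accompanied by $\Delta\otimes\mathrm{Sym}^h(\mathbf 8)$ at every ghost number $h>0$.
* For a scalar superfield, $E=\mathbb C[\vartheta^\alpha]$ with $e=\partial/\partial\vartheta+\hat p\vartheta$, the realization is covariant and $e_{\dot a}=\partial/\partial\vartheta^{\dot a}$. The cohomology is $\mathbb C[\vartheta^a]$, with 256 states. The bound in Theorem A is therefore attained.
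* For $E=\Delta\otimes\mathbb C[\vartheta^{\dot a}]$ with $e_{\dot a}=\partial/\partial\vartheta^{\dot a}$, the cohomology is exactly $\Delta$. This realization is $SO(8)$ covariant, but by Theorem A the null rotations cannot act on it. A calculation in a light-cone frame can thus find 16 states without revealing the obstruction.

In summary, the kappa tower of the second-ilk superparticle prevents its cohomology from being the light-cone spectrum in any covariant realization with $D\ge5$. Removing the tower gives the master action (4.2), the free action (5.1) and the charge (5.2), whose cohomology in the unique irreducible admissible representation is the required spectrum.

Two questions remain open. The states of Theorem B are constructed in momentum space on the mass shell, and we have not represented $x^\mu$ on them or obtained an off-shell superfield action. For the string we have established the classical equivalence, the master action and the free gauge-fixed action, but we have not treated the conformal anomaly or the quantum spectrum.
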